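\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\L}{{\mathcal L}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Chow rings of hyperelliptic Weierstrass points]{A short computation of the integral Chow rings of the stacks of hyperelliptic Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edidin and Hu describing the integral Chow ring of the stack $\H_{g,n}^w$ of hyperelliptic curves with $n$ marked Weierstrass points. One invertible function supplies the relation, and the automorphisms of at most two curves show that there are no others. We also show that the formula needs correcting in finitely many characteristics when $n\le 2$, and we determine the ring in those cases.
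\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the computation, due to Edidin and Hu \cite{EdHu}, of the integral Chow ring of the stack $\H_{g,n}^w$ of smooth hyperelliptic curves of genus $g$ with $n$ marked Weierstrass points. Their result is an input to Landi's work on stacks of pointed hyperelliptic curves \cite{Lan}.

Two families of stacks are involved, both indexed by $1\le n\le 2g+2$. An object of $[\M_{0,2g+2}/S_{2g+2-n}]$ over a scheme $S$ consists of a smooth proper curve $P\to S$ of genus zero, a divisor $D\subset P$ finite and \'etale of degree $2g+2$ over $S$, and disjoint sections $\sigma_1,\dots,\sigma_n$ of $D$. An object of $\H_{g,n}^w$ has in addition a double cover
\[
C=\Spec_P(\Oc_P\oplus\L)\longrightarrow P,\qquad \L^{\otimes2}\xrightarrow{\ \sim\ }\Oc_P(-D).
\]
The Weierstrass divisor of $C$ maps isomorphically onto $D$, so the $\sigma_i$ are also Weierstrass sections of $C$. The class $\psi_i$ is the first Chern class of the cotangent line of $C/S$ along $\sigma_i$.

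For $n=1,2$, the proof in \cite{EdHu} starts from Pernice's presentation of $\H_{g,1}$ \cite{Per} and reduces to a torus of rank two, whose action depends on the parity of $g$. It takes the relations from \cite[Proposition 4.2]{EdFu}, the main technical result of Edidin and Fulghesu on the discriminant locus of binary forms, and then eliminates redundant generators and relations. For $n>3$ it uses a separate argument with root gerbes.

Here we write the curve as $y^2=f(x)$ with $f$ monic of degree $2g+1$. Only a torus of rank one remains, so the Chow ring is a quotient of $\Z[\psi]$ and the whole problem is to find the order of each $\psi^j$. An invertible function bounds this order from above, automorphism groups bound it from below, and the bounds agree. The argument is the same for all $g$ and $n$ and for both families of stacks. It requires no knowledge of the cycles supported on the discriminant locus.

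The ingredients have precedents. The monic equation is classical (see Lockhart \cite{Loc}), and it is used to describe moduli stacks in \cite{Fed,HaPa}. The closest earlier argument is Bishop's computation of $A^*(\M_{1,1})$ and $A^*(\M_{1,2})$ \cite[Section 2]{Bis}, which plays the discriminant against two curves with extra automorphisms. Proposition~\ref{prop.squeeze} is that argument stated in general, and for Picard groups the idea goes back to Mumford \cite{Mum}. What we add is the observation that it suffices for all the stacks above, together with the correction in Theorem~\ref{thm.bad}.

\subsection{Statement of results}\hspace*{\fill}

{\noindent\bf Conventions and notation.} The ground field $k$ is algebraically closed with $\Char k\ne2$. We fix $g\ge2$ and put
\[
N=2g+1,\qquad d_1=2g(2g+1),\qquad d_2=2g,\qquad d_n=1\quad(3\le n\le 2g+2).
\]
A function $F$ on a $\G_m$-variety has \emph{weight} $w$ if $F(t\cdot z)=t^wF(z)$. For smooth $X$, the Chow ring of $[X/G]$ is the equivariant Chow ring $A^*_G(X)$ of \cite{EdGr}. We use its functoriality, the localization sequence, and the fact that pullback along an affine bundle is an isomorphism \cite{EdGr,Kre}. If $V$ is a representation of $\G_m$ with weights $w_i$, then $A^*_{\G_m}(V)=\Z[l]$, where $l$ is the first Chern class of the standard character, and the origin has class $\prod_i(w_il)$.

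\begin{thm}[{Edidin--Hu \cite[Theorems 1.3--1.5]{EdHu}}]\label{thm.main}
Let $1\le n\le 2g+2$, and suppose that $\Char k$ does not divide $d_n$. Then
\[
A^*(\H_{g,n}^w)=\frac{\Z[\psi]}{(2d_n\psi)},\qquad
A^*([\M_{0,2g+2}/S_{2g+2-n}])=\frac{\Z[l]}{(d_nl)},
\]
where $\psi$ is any one of $\psi_1,\dots,\psi_n$.
\end{thm}

The standing hypothesis in the arXiv version of \cite{EdHu} is instead that $\Char k$ does not divide $2g+2$. Odd primes dividing $2g+2$ turn out to be harmless. On the other hand, the formulas are false whenever $\Char k$ divides $d_n$, so the hypothesis of Theorem~\ref{thm.main} cannot be weakened. Remark~\ref{rem.five} gives a quick counterexample, and the next theorem gives the correct rings.

\begin{thm}\label{thm.bad}
Suppose that $p=\Char k$ divides $d_n$. Then
\[
A^*(\H_{g,n}^w)=\Z[\psi]\Big/\Big(\frac{2d_n}{q}\,\psi^{\varphi(q)}\Big)_q,\qquad
A^*([\M_{0,2g+2}/S_{2g+2-n}])=\Z[l]\Big/\Big(\frac{d_n}{q}\,l^{\varphi(q)}\Big)_q,
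\]
where $q=1,p,p^2,\dots$ runs over the powers of $p$ dividing $d_n$, $\varphi$ is Euler's function, and $\psi$ is any one of the $\psi_i$.
\end{thm}

Theorem~\ref{thm.main} is proved in Sections~\ref{sec.quot} and~\ref{sec.chow}. Section~\ref{sec.bad} is needed only for Theorem~\ref{thm.bad}. The paper \cite{EdHu} also contains an independent computation for the unpointed stack $[\M_{0,2g+2}/S_{2g+2}]$, which we do not revisit.

\section{Description of the stacks as quotients by groups of rank one}\label{sec.quot}

To treat both families at once, let $e\in\{1,2\}$ and write
\[
\X_{n,1}=[\M_{0,2g+2}/S_{2g+2-n}],\qquad \X_{n,2}=\H_{g,n}^w.
\]
Let $V_n$ be the affine space of tuples $(h,r_2,\dots,r_n)$, where $h$ is a monic polynomial of degree $N+1-n$ and the $r_i$ are scalars. Let $U_n\subset V_n$ be the open set where
\[
f(x)=h(x)(x-r_2)\cdots(x-r_n)
\]
has distinct roots. Let $G_e$ be the group of pairs $(t,b)\in\G_m\times\G_a$ with product $(t,b)(t',b')=(tt',b+t^eb')$. It acts on the line by $x\mapsto t^ex+b$, and on $V_n$ and $U_n$ by moving the roots:
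\[
h(x)\mapsto t^{e\deg h}\,h\big(t^{-e}(x-b)\big),\qquad r_i\mapsto t^er_i+b.
\]
The subgroup $\G_m=\{b=0\}$ acts linearly on $V_n$. Each $r_i$ has weight $e$, and the coefficient of $x^{\deg h-j}$ in $h$ has weight $ej$.

\begin{prop}\label{prop.quot}
We have $\X_{n,e}\cong[U_n/G_e]$, and $A^*(\X_{n,e})=A^*_{\G_m}(U_n)$.
\end{prop}

\begin{proof}
We define \emph{frames} of an object over $S$ so that its frames form a $G_e$-torsor over $S$ and framed objects are classified by $U_n$.

For $e=1$, a frame is an isomorphism $x\colon P\to\Pro^1_S$ taking $\sigma_1$ to $\infty$. Frames exist locally on $S$, and any two differ by a unique substitution $x\mapsto tx+b$. Given a frame, $D\setminus\sigma_1\subset\Aff^1_S$ is cut out by a unique monic polynomial $f$ of degree $N$, whose discriminant is invertible. The $r_i=x(\sigma_i)$, $i\ge2$, are roots of $f$ with invertible differences, so $f=h\prod(x-r_i)$ for a unique $h$. Thus a framed object is the same as an $S$-point of $U_n$.

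For $e=2$, note that $\L((g+1)\sigma_1)$ has degree zero on the fibers of $P\to S$. Locally on $S$ it therefore has a generator $y$, unique up to a unit on $S$. A frame is a pair $(x,y)$, with $x$ as before and $y$ such a generator, satisfying
\[
y^2=f(x).
\]
This equation determines the algebra $\Oc_P\oplus\L$, so framed objects are again the $S$-points of $U_n$. For arbitrary $x$ and $y$, both $y^2$ and $f(x)$ generate $\Oc_P((2g+2)\sigma_1-D)$. Hence $y^2=\gamma f(x)$ for a unit $\gamma$ on $S$, and $(\gamma x,\gamma^gy)$ is a frame. So frames exist locally. If $(x,y)$ is one frame, the others are the pairs $(ax+b,cy)$ with $a,c$ units and $c^2=a^{2g+1}$. This condition says that $(a,c)=(t^2,t^{2g+1})$ for a unique unit $t$, namely $t=c/a^g$. The frames thus form a $G_2$-torsor under
\begin{equation}\label{eq.frame}
(x,y)\mapsto(t^2x+b,\;t^{2g+1}y).
\end{equation}

In both cases a change of frame moves the roots of $f$ by $x\mapsto t^ex+b$, which proves the first assertion. The second follows because $[U_n/\G_m]\to[U_n/G_e]$ is an affine bundle with fiber $G_e/\G_m=\Aff^1$.
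\end{proof}

\section{Computing the Chow rings}\label{sec.chow}

We first record a criterion for open subsets of a representation of $\G_m$, and then check it for $U_n$.

\subsection{The equivariant Chow ring of an open set in a representation}

\begin{prop}[{cf.\ \cite[Section 2]{Bis}}]\label{prop.squeeze}
Let $U$ be a nonempty invariant open subset of a representation $V$ of $\G_m$, and let $d\ge1$. Suppose that
\begin{itemize}
\item $U$ has an invertible function of weight $d$, and
\item $U$ has $k$-points $z_i$ fixed by subgroups $\mu_{m_i}\subset\G_m$, with $\lcm_i(m_i)=d$.
\end{itemize}
Then $A^*_{\G_m}(U)=\Z[l]/(dl)$.
\end{prop}

\begin{proof}
By localization, the graded map $\Z[l]=A^*_{\G_m}(V)\to A^*_{\G_m}(U)$ is surjective, and it is bijective in degree zero. The invertible function trivializes the equivariant line bundle of the character $t^d$, so $dl=0$ on $U$.

Conversely, suppose that $al^j=0$ on $U$, with $a\in\Z$ and $j\ge1$. Pull this relation back along the orbit map $\G_m/\mu_{m_i}\to U$ of $z_i$. The source is the complement of the origin in a line of weight $m_i$, so its equivariant Chow ring is $\Z[l]/(m_il)$. Hence every $m_i$ divides $a$, and so does $d$.
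\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
We apply Proposition~\ref{prop.squeeze} to $U_n\subset V_n$ with $d=ed_n$.

\subsubsection{One Weierstrass point}
The discriminant of $f$ is invertible on $U_1$. It is homogeneous of degree $N(N-1)$ in the roots, so it has weight $eN(N-1)=ed_1$. The polynomials
\[
x^N-1\qquad\text{and}\qquad x^N-x
\]
lie in $U_1$, because $\Char k$ does not divide $N(N-1)$. They are fixed by $\mu_{eN}$ and $\mu_{e(N-1)}$ respectively, and $\lcm(eN,e(N-1))=ed_1$.

\subsubsection{Two Weierstrass points}
The function $h(r_2)$ is invertible on $U_2$ and has weight $e(N-1)=ed_2$. The point $(x^{N-1}-1,\,0)$ lies in $U_2$, because $\Char k$ does not divide $N-1$, and it is fixed by $\mu_{e(N-1)}$.

\subsubsection{Three or more Weierstrass points}
The function $r_3-r_2$ is invertible on $U_n$ and has weight $e=ed_n$, and $\mu_e$ fixes every point.

\medskip
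In each case Propositions~\ref{prop.quot} and~\ref{prop.squeeze} give $A^*(\X_{n,e})=\Z[l]/(ed_nl)$.

\medskip
{\noindent\bf The generator is a $\psi$-class.}
On a framed curve, $v=y/x^{g+1}$ is a local equation for $\sigma_1\subset C$: near $\infty$ it generates $\L$, and $v^2$ is $1/x$ times a unit. The change of frame \eqref{eq.frame} replaces $v$ by $t^{-1}v\,(1+t^{-2}b/x)^{-g-1}$, so it multiplies the basis $dv$ of the cotangent line along $\sigma_1$ by $t^{-1}$. The coordinate on that line therefore has weight one, that is, $\psi_1=l$. Renumbering the sections gives an automorphism of $\H_{g,n}^w$ taking $\psi_1$ to $\psi_i$, so the same presentation holds with any $\psi_i$. This proves Theorem~\ref{thm.main}. \qed

\begin{remark}\label{rem.five}
Let $g=2$ and $\Char k=5$, which does not divide $2g+2$. The line $\{x^5+c\}\subset V_1$ is disjoint from $U_1$. For $e=2$ it is cut out by coordinates of weights $2,4,6,8$, so $384\,\psi^4=0$ in $A^*(\H_{2,1}^w)$. This relation does not hold in $\Z[\psi]/(40\psi)$. By Theorem~\ref{thm.bad}, the ring is $\Z[\psi]/(40\psi,8\psi^4)$. The discrepancy with \cite{EdHu} comes from its use of \cite[Proposition 4.2]{EdFu}, whose proof needs the characteristic to be zero or large.
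\end{remark}

\section{Proof of Theorem \ref{thm.bad}}\label{sec.bad}

Now suppose that $p=\Char k$ divides $d_n$, so that $p\ge3$ and $n\le2$. Proposition~\ref{prop.quot} and the identification of the $\psi$-classes hold in every odd characteristic. We must therefore show that the kernel $I$ of the surjection $\Z[l]\to A^*_{\G_m}(U_n)$ is
\[
J=\Big(\frac{ed_n}{q}\,l^{\varphi(q)}\Big)_q .
\]
We cover the discriminant locus as in \cite{Vis,EdFu}, adding maps that account for inseparable factors.

\subsection{The relations coming from the discriminant locus}
Put $M=\deg h=N+1-n$, $m=\lfloor M/p\rfloor$ and $u=el$. Let $W_j$ be the space of monic polynomials of degree $j$, with weights $e,2e,\dots,je$. Its origin has class $j!\,u^j$. Let $\Delta\subset W_M$ be the discriminant locus.

\begin{prop}\label{prop.disc}
The image of $A_*^{\G_m}(\Delta)$ in $A^*_{\G_m}(W_M)=\Z[l]$ is the ideal generated by $M(M-1)u$ and the classes
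\[
c_s\,u^{(p-1)s},\qquad c_s=\frac{M!}{p^s\,s!\,(M-ps)!},\qquad 1\le s\le m.
\]
\end{prop}

\begin{proof}
For $1\le r\le M/2$ and $1\le s\le m$, consider
\begin{align*}
\pi_r&\colon W_r\times W_{M-2r}\to\Delta, & (a,b)&\mapsto a(x)^2\,b(x),\\
\rho_s&\colon W_s\times W_{M-ps}\to\Delta, & (a,b)&\mapsto a(x^p)\,b(x).
\end{align*}
These maps are equivariant, once the weights of $W_s$ in the second line are multiplied by $p$. They are finite, since the coefficients of a monic factor are integral over those of the product.

Over any field $K\supset k$, a monic polynomial with zero discriminant has an irreducible factor that is either repeated or a polynomial in $x^p$. So the maps are jointly surjective on $K$-points. The mixed spaces that define $\G_m$-equivariant Chow groups are Zariski locally trivial bundles over projective spaces, so the induced maps between them have the same property. Every subvariety of a mixed space of $\Delta$ is then the birational image of a subvariety of one of the sources. Hence the pushforwards are jointly surjective onto $A_*^{\G_m}(\Delta)$.

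Each source is a representation, so its Chow group is generated over $\Z[l]$ by its fundamental class. The ideal is therefore generated by the classes $\pi_{r*}1$ and $\rho_{s*}1$ in $\Z[l]$. Each map sends origin to origin, so the projection formula gives
\[
r!\,(M-2r)!\,u^{M-r}\cdot\pi_{r*}1\;=\;M!\,u^M\;=\;p^ss!\,(M-ps)!\,u^{M-(p-1)s}\cdot\rho_{s*}1 .
\]
Thus $\rho_{s*}1=c_su^{(p-1)s}$ and $\pi_{r*}1=\frac{M!}{r!(M-2r)!}u^r$. In particular $\pi_{1*}1=M(M-1)u$. This class divides $\pi_{r*}1$ for $r\ge2$, because $(M-2)!/(M-2r)!$ is a product of $2r-2\ge r$ consecutive integers and so is divisible by $r!$.
\end{proof}

If $n=1$, then $U_1=W_M\setminus\Delta$ and $d_1=M(M-1)$. If $n=2$, the equivariant substitution $(h,r_2)\mapsto(h(x+r_2),r_2)$ identifies $U_2$ with $(W_M\setminus(\Delta\cup L))\times\Aff^1$, where $L$ is the hyperplane $h(0)=0$. Removing $L$ contributes the ideal generated by $Mu=d_2u$. In both cases,
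\[
I=\big(d_nu,\ c_su^{(p-1)s}\ :\ 1\le s\le m\big).
\]

\subsection{Simplifying the relations}
It is enough to compare $I$ and $J$ over $\Z[1/p]$ and over $\Z_{(p)}$.

The integer $p^sc_s$ is divisible by $M(M-1)$, and hence by $d_n$, because $(M-2)!/(M-ps)!$ is a product of $ps-2\ge s$ consecutive integers. So over $\Z[1/p]$ both ideals equal $(d_nu)$.

Over $\Z_{(p)}$ the number $e$ is a unit. Let $\nu$ be the $p$-adic valuation. Since $p$ divides $d_n$, which is $M(M-1)$ or $M$, we have $\nu(d_n)=\nu(pm)$. The multiples of $p$ among $M,M-1,\dots,M-ps+1$ are $pm,\dots,p(m-s+1)$, so $\nu(c_s)=\nu\binom ms$. Let $s_0$ be the largest power of $p$ dividing both $s$ and $m$. The identity $\binom ms=\frac ms\binom{m-1}{s-1}$ gives
\[
\nu(c_s)\ \ge\ \max\{0,\nu(m)-\nu(s)\}\ =\ \nu(m/s_0).
\]
Equality holds if $s=s_0$, since then $\nu(m-j)=\nu(j)$ for $0<j<s$ and $\binom{m-1}{s-1}$ is prime to $p$. Hence the generator of $I$ indexed by $s$ is a multiple of the one indexed by $s_0$. With $q=ps_0$, the latter is a unit times $(d_n/q)\,l^{\varphi(q)}$. These $q$ are exactly the powers of $p$ that divide $d_n$ and exceed $1$, and the generator $d_nu$ accounts for $q=1$. Thus $I=J$. \qed

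\end{document}
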